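\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\emp}{\mathsf{e}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\binunf}{\mathit{binunf}}
\newcommand{\patunf}{\mathit{patunf}}
\newcommand{\rules}{\mathit{rules}}
\newcommand{\id}{\mathit{id}}
\newcommand{\rk}{\mathit{rk}}
\newcommand{\TP}{\mathcal{T}_P}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\add}{\mathsf{add}}

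\title{An Exact Non-Termination Criterion\\
for Pattern Rules of Logic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payet gave sufficient conditions for all the instances of the left-hand
sides of a pattern rule to start infinite derivations. We replace them by a
decidable condition that is also necessary, for derivations that use the
rules in question. It applies to arbitrary pattern rules, with any number
of parameters, over finite and infinite signatures. We also show that the
existence of \emph{some} infinite derivation is $\Sigma^1_1$-complete for a
single simple pattern rule.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

The subject of this paper is the detection of infinite derivations in logic
programs. A finite certificate for such a derivation explains how a program
diverges, and it gives the programmer a concrete faulty query. The classical
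certificates are loops, which repeat a fixed sequence of rules
\citep[see, e.g.,][]{PM06}. They do not account for derivations whose
subcomputations keep getting longer.

For these non-looping derivations, \citet{EEG12} introduced \emph{pattern
rules} in term rewriting, and \citet{P25} carried them over to logic
programming. A pattern rule stands for a sequence of binary rules
$(p(n),q(n))$, each side having the form $s\sigma^n\mu$. The main results
of \citet[Thms.~3 and~5]{P25} are syntactic conditions under which every
instance of every $p(n)$, with $n$ at least some threshold, starts an
infinite derivation. These conditions are only sufficient. The one designed
for automation is confined to \emph{simple} patterns, which iterate
variable-free contexts, and the implemented unfolding relies on an
incomplete unification algorithm.

We remove these restrictions. Our contributions are the following.
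\begin{itemize}
\item[(i)] For patterns built from arbitrary substitutions, with any number
of parameters, we show that unifiability and the covering of ground
instances are expressible in Presburger arithmetic
(Thms.~\ref{thm:unif} and~\ref{thm:cover}). Unfolding can then be computed
without loss (Thm.~\ref{thm:unfold}).
\item[(ii)] We give a decidable, necessary and sufficient condition for all
the instances of the left-hand sides of a family of pattern rules to start
infinite derivations with these rules (Thm.~\ref{thm:main}). For a single
pattern rule it yields all admissible thresholds
(Cor.~\ref{cor:threshold}). It subsumes both theorems of Payet, and it
applies to a program on which they fail whatever initial pattern rules are
used (Prop.~\ref{prop:sep}).
\item[(iii)] One would like to decide, instead, whether \emph{some} query
starts an infinite derivation. We prove that this problem is
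$\Sigma^1_1$-complete, already for one simple pattern rule
(Thm.~\ref{thm:hard}).
\end{itemize}

Sect.~\ref{sec:prel} fixes the notation and starts a running example.
Sect.~\ref{sec:multi} develops the algorithms on patterns,
Sect.~\ref{sec:crit} states the criterion and Sect.~\ref{sec:limits} its
limits. Sect.~\ref{sec:rel} discusses earlier work and
Sect.~\ref{sec:concl} lists what remains open. The proofs are in the
appendix.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Presburger Arithmetic}\label{sec:pres}

A subset of $\N^d$ is \emph{definable} if it is first-order definable in
$(\N,+)$, and a function is definable if its graph is. Whenever we assert
that an object is definable, we also mean that a formula can be computed
from the data. We use three classical facts. The first-order theory of
$(\N,+)$ is decidable. The definable sets are, effectively, the semilinear
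sets \citep{GS66}. The vectors of letter counts of the words accepted by a
finite automaton form, effectively, a semilinear set \citep{Par66}. By the
second fact, a definable subset of $\N$ is ultimately periodic, and the
graph of a definable partial function from $\N$ to $\N^k$ lies in finitely
many lines with rational directions.

\subsection{Terms and Substitutions}

We fix a signature $\Sigma$ that contains a constant $\zero$. It is either
finite and given as a list, or infinite and computable. Terms are built
from $\Sigma$ and an infinite set of variables. We write $\Var(t)$ for the
set of variables of $t$, and $t$ is \emph{ground} if this set is empty. The
subterm of $t$ at position $w$ is $t|_w$. Substitutions have finite domains
and are written on the right, so $t\sigma\theta=(t\sigma)\theta$. We
abbreviate ``most general unifier'' to mgu. A \emph{ground context} $c$ is a
variable-free term with one or more occurrences of a hole $\square$. The
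term $c(t)$ has $t$ in all the holes, and $c^n(t)$ is the result of
applying $c$ to $t$ $n$ times.

\subsection{Logic Programming}\label{sec:lp}

Like \citet{P25}, we make no distinction between atoms and terms. A
\emph{rule} is a pair $(u,\bar v)$ of a term and a finite sequence of terms.
The empty sequence is $\emp$. A rule is \emph{binary} if $\bar v$ has
length at most one; we then write it as $(u,v)$ or $(u,\emp)$. For a rule
$r$, we have $\seq{s}\bar s\Rightarrow_r(\bar v\bar s)\theta$ if
$(u,\bar v)$ is a variant of $r$ that shares no variable with
$\seq{s}\bar s$ and $\theta$ is an mgu of $u$ and $s$. For a possibly
infinite set $R$ of rules, $\Rightarrow_R$ is the union of the relations
$\Rightarrow_r$, $r\in R$. A term $s$ \emph{diverges in} $R$ if $\seq{s}$
starts an infinite $\Rightarrow_R$-chain. A \emph{program} is a finite set
of rules $(u,\seq{v_1,\dots,v_m})$ in which none of $u,v_1,\dots,v_m$ is a
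variable.

A \emph{trace} of a set $R$ of binary rules is a sequence of terms in which
any two consecutive terms form an instance of a rule of $R$. Traces and
chains are related by the usual lifting argument.

\begin{lemma}\label{lem:trace}
Let $R$ be a set of binary rules.
\begin{itemize}
\item[(a)] If an instance of $s$ starts an infinite trace of $R$, then $s$
diverges in $R$.
\item[(b)] For every chain
$\seq{s_0}\Rightarrow_R\cdots\Rightarrow_R\seq{s_N}$ there is a trace from
an instance of $s_0$ to $s_N$ that uses the same rules in the same order.
\end{itemize}
\end{lemma}

\subsection{Binary Unfolding}

Let $\id$ consist of the rules $(\f(x_1,\dots,x_m),\f(x_1,\dots,x_m))$ with
$\f\in\Sigma$ and distinct variables $x_i$. For a program $P$ and a set $R$
of binary rules, $\TP(R)$ consists of the variants of the rules
$(u,\emp)\in P$ and of the rules $(u\theta,v\theta)$ such that
\begin{itemize}
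\item $(u,\seq{v_1,\dots,v_m})\in P$ and $1\le i\le m$;
\item $(u_1,\emp),\dots,(u_{i-1},\emp),(u_i,v)$ belong to $R\cup\id$ and
share no variable with each other or with the rule of $P$, and $v\neq\emp$
if $i<m$;
\item $\theta$ is an mgu of $\seq{u_1,\dots,u_i}$ and $\seq{v_1,\dots,v_i}$.
\end{itemize}
The \emph{binary unfolding} $\binunf(P)=\bigcup_j\TP^{\,j}(\emptyset)$ is
the least fixed point of $\TP$.

\begin{theorem}[\citealp{CT99}; also Thm.~1 of \citealp{P25}]\label{thm:ct}
A term diverges in a program $P$ if and only if it diverges in $\binunf(P)$.
\end{theorem}

We call a binary rule \emph{valid} for $P$ if it is an instance of a rule
of $\binunf(P)$. A set of rules is valid if all its elements are.

\begin{example}\label{ex:fib}
Our running example $P_{\fib}$ has the rules
\begin{gather*}
\big(\fib(x,y),\seq{\add(x,y,z),\fib(y,\s(z))}\big),\\
\big(\add(x,\zero,x),\emp\big),\qquad
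\big(\add(x,\s(y),\s(z)),\add(x,y,z)\big).
\end{gather*}
On numerals it iterates the map $(a,b)\mapsto(b,a+b+1)$ forever.
\end{example}

\subsection{Pattern Rules}\label{sec:pat}

The following notions are those of \citet{P25}. A \emph{pattern term}
$p=s\star\sigma\star\mu$ has the values $p(n)=s\sigma^n\mu$. It is
\emph{simple} if, for each $x\in\Var(s)$, there are a ground context $c$,
numbers $a,b\in\N$ and a term $t$ with $x\sigma=c^a(x)$ and $x\mu=c^b(t)$.
A \emph{pattern rule} is a pair $r=(p,q)$ of pattern terms, where $q$ may
also be constantly $\emp$. It is simple if both sides are. We let
\[
\rules(r)=\{(p(n),q(n))\mid n\in\N\},\qquad
r_{\ge\alpha}=\{(p(n),q(n))\mid n\ge\alpha\}.
\]
The rule $r$ is \emph{correct} for $P$ if $\rules(r)\subseteq\binunf(P)$,
in which case $\rules(r)$ is valid. From a set $B$ of correct pattern
rules, Payet's unfolding generates a set $\patunf(P,B)$ of correct pattern
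rules.

His two non-termination theorems concern a rule $r=(p,q)$ of this set. Both
conclude that all the instances of $p(n)$ diverge in $P$ for $n\ge\alpha$.
In Thm.~3, $\alpha=0$ and
$r=(u\star\sigma\star\mu,\ u\sigma^a\star\sigma^b\sigma'\star\mu\mu')$,
where $\sigma'$ commutes with $\sigma$ and $\mu$. In Thm.~5, $r$ is
\emph{special}, that is, simple and subject to five syntactic conditions,
and $\alpha$ is at least an explicit number $\alpha(r)$. All we need from
these hypotheses is the following consequence, proved in the appendix of
that paper with $n'=a+bn$ and $n'=n+k$ (for a fixed $k\in\N$) respectively:
\begin{equation}\label{eq:payet}
\text{for all $n\ge\alpha$ there is $n'\ge\alpha$ such that $q(n)$ is an
instance of $p(n')$.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Multi-Patterns}\label{sec:multi}
%%%%%%%%%%%%%%%%%%%%%%%

When two pattern terms are unified, their parameters need not be equal, and
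the shape of the mgu may depend on how they compare. So we enlarge the
class of patterns. From now on, $n$ and $m$ may denote vectors.

\begin{definition}
A \emph{multi-pattern} with $d$ parameters is a map
\[
T(n)=t\,\sigma_1^{e_1(n)}\cdots\sigma_k^{e_k(n)}\qquad(n\in\N^d)
\]
given by a term $t$, arbitrary substitutions $\sigma_i$ and definable
functions $e_i:\N^d\to\N$. A \emph{family of terms} is a set
$\{T(n)\mid n\in D\}$ and a \emph{family of rules} is a set
\[
\{(U(n),V(n))\mid n\in D\}\cup\{(U'(n),\emp)\mid n\in D'\},
\]
where $T,U,V,U'$ are multi-patterns and $D,D'$ are definable.
\end{definition}

Every pattern term is a multi-pattern. Note that only finitely many
variables occur in all the values of a multi-pattern taken together.

\begin{lemma}\label{lem:closure}
Multi-patterns are effectively closed under definable changes of
parameters, under case distinctions on finitely many definable sets, and
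under the pointwise operations $T\{x\mapsto U\}$ and $\f(T_1,\dots,T_m)$.
Families are effectively closed under finite unions.
\end{lemma}

In particular, any finite set of pattern rules describes a family of rules.

\subsection{Unification of Multi-Patterns}\label{sec:unif}

\begin{theorem}\label{thm:unif}
Let $T,T',W$ be multi-patterns with $d$ parameters. The set $D$ of all $n$
such that $T(n)$ and $T'(n)$ unify is definable. Moreover, one can compute
a multi-pattern $W'$ such that, for all $n\in D$, we have
$W'(n)=W(n)\theta_n$ for some mgu $\theta_n$ of $T(n)$ and $T'(n)$.
\end{theorem}

With auxiliary tuple symbols, the theorem extends to sequences. Taking for
$W$ the tuple of all the variables gives the mgu itself.

\begin{example}
Let $\sigma=\{x\mapsto\g(x,y),\,y\mapsto x\}$ and let $\sigma'$ be its copy
on $x',y'$. The terms $x\sigma^n$ are the Fibonacci trees, and
$x\star\sigma\star\emptyset$ is not simple. For $n\ge m\ge1$, an mgu of
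$x\sigma^n$ and $x'\sigma'^m$ is
$\{x'\mapsto x\sigma^{n-m},\,y'\mapsto y\sigma^{n-m}\}$. For $m\ge n\ge 1$
the roles are exchanged.
\end{example}

\subsection{Covering}\label{sec:cover}

\begin{theorem}\label{thm:cover}
Let $T$ and $G$ be multi-patterns with $d$ and $d'$ parameters, and let
$C\subseteq\N^d\times\N^{d'}$ be definable. Then the following set is
definable:
\[
\{n\mid\text{each ground instance of $T(n)$ is an instance of some $G(m)$
with $(n,m)\in C$}\}.
\]
\end{theorem}

For infinite $\Sigma$ this follows quickly from Thm.~\ref{thm:unif}. For
finite $\Sigma$, the ground instances of one term may be spread over
infinitely many values of $G$. For instance, over $\{\zero,\s\}$ the terms
$\s^m(\zero)$ cover a variable. We prove that if some ground instance is
not covered, then such an instance exists in a computable family of test
terms.

\subsection{Unfolding}\label{sec:unfold}

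Unfolding needs initial families of valid rules. The next result extends
Prop.~2 of \citet{P25} from ground contexts to all substitutions, with
validity in place of correctness.

\begin{proposition}\label{prop:seed}
Let $P$ be a program that contains a binary rule $(v\sigma,v)$. Then
$(v\sigma^{n+1},v)$ is valid for all $n\in\N$. If $(v\mu,\emp)$ is valid,
then so is $(v\sigma^n\mu,\emp)$ for all $n\in\N$.
\end{proposition}

\begin{theorem}\label{thm:unfold}
Let $P$ be a program and $R$ be a valid family of rules. Let $R_0$ be the
set of variants of the rules of $R$, and $R_{j+1}=R_j\cup\TP(R_j)$.
\begin{itemize}
\item[(a)] Each $R_j$ is valid, and one can compute a family that has the
same rules as $R_j$ up to renaming.
\item[(b)] If $R$ is the family described by a finite set $B$ of pattern
rules, then for each $r\in\patunf(P,B)$ there is $j$ with
$\rules(r)\subseteq R_j$.
\end{itemize}
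\end{theorem}

\begin{example}[Ex.~\ref{ex:fib} cont.]\label{ex:fib2}
By Prop.~\ref{prop:seed}, the family $R$ of the rules
$(\add(x,\s^n(\zero),\s^n(x)),\emp)$ is valid. Then $R_1$ contains
$\big(\fib(x,\s^n(\zero)),\ \fib(\s^n(\zero),\s^{n+1}(x))\big)$ for all
$n\in\N$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%
\section{An Exact Non-Termination Criterion}\label{sec:crit}
%%%%%%%%%%%%%%%%%%%%%%%

We use the recurrent sets of \citet{GHMRX08}, in the following form.

\begin{definition}
A set $H$ of terms is \emph{recurrent} for a set $R$ of binary rules if,
for each ground instance $s$ of a term of $H$, there is a ground instance
$s'$ of a term of $H$ such that $(s,s')$ is an instance of a rule of $R$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $R$ be a family of rules and $H$ be a family of terms.
\begin{itemize}
\item[(a)] If $H$ is recurrent for $R$, then all the instances of the terms
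of $H$ diverge in $R$ and in every program for which $R$ is valid.
\item[(b)] All the instances of the left-hand sides of $R$ diverge in $R$
if and only if the set of these left-hand sides is recurrent for $R$.
\item[(c)] It is decidable whether $H$ is recurrent for $R$. If the index
sets of $H$ and $R$ depend definably on further parameters $\lambda$, then
the set of all $\lambda$ for which recurrence holds is definable.
\end{itemize}
\end{theorem}

The substance of the theorem is (c), which makes the property in (b)
decidable. For one pattern rule we obtain the following, with no hypothesis
on its form.

\begin{corollary}\label{cor:threshold}
For a pattern rule $r=(p,q)$, let $A(r)$ be the set of all $\alpha\in\N$
such that all the instances of all the $p(n)$, $n\ge\alpha$, diverge in
$r_{\ge\alpha}$. Then $A(r)$ is ultimately periodic and can be computed
from $r$. If $\alpha\in A(r)$ and $r_{\ge\alpha}$ is valid for $P$, then
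these instances diverge in $P$. Every $\alpha\in\N$ that
satisfies~\eqref{eq:payet} belongs to $A(r)$.
\end{corollary}

So Thms.~3 and~5 of \citet{P25} describe particular elements of $A(r)$,
whereas the corollary decides whether $A(r)$ is empty and otherwise finds
its least element.

\begin{example}
Consider the simple pattern rule $r$ with
\[
p(n)=\f(\s^{2n}(x),\s^{2n+1}(\zero)),\qquad
q(n)=\f(\s^{3n+2}(\zero),\s^{3n+2}(y)).
\]
No $q(n)$ is an instance of a $p(n')$, so~\eqref{eq:payet} fails for all
$\alpha$. But $q(n)$ and $p(n')$ unify when $2n'\le3n+2\le2n'+1$, that is,
for $n'=\lfloor3n/2\rfloor+1$. As $y$ does not occur in $p(n)$, we get
$A(r)=\N$.
\end{example}

\begin{example}
Ex.~9 of \citet{P25} is beyond the reach of simple patterns. Its rules are
\begin{gather*}
\big(\mathsf{while}(x,y),
\seq{\mathsf{isList}(y),\mathsf{while}(x,\mathsf{cons}(x,y))}\big),\\
\big(\mathsf{isList}(\mathsf{nil}),\emp\big),\qquad
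\big(\mathsf{isList}(\mathsf{cons}(x,y)),\mathsf{isList}(y)\big).
\end{gather*}
Let $l_n(x)$ be the list of $n$ copies of $x$. Prop.~\ref{prop:seed}
provides the valid rules $(\mathsf{isList}(l_n(x)),\emp)$. Then $R_1$
contains
$\big(\mathsf{while}(x,l_n(x')),\mathsf{while}(x,\mathsf{cons}(x,l_n(x')))\big)$,
and $\{\mathsf{while}(x,l_n(x))\mid n\in\N\}$ is recurrent for $R_1$.
\end{example}

Thms.~\ref{thm:unfold} and~\ref{thm:main} give a procedure for disproving
termination: enumerate the pairs $(j,H)$, where $H$ is a non-empty family,
and stop when $H$ is recurrent for $R_j$. By Thm.~\ref{thm:unfold}(b)
and~\eqref{eq:payet}, it stops whenever one of Payet's theorems applies to
$P$ and the same finite set $B$. It also stops in other cases.

\begin{example}[Ex.~\ref{ex:fib2} cont.]
The family $\{\fib(\s^m(\zero),\s^n(\zero))\mid m,n\in\N\}$ is recurrent
for $R_1$. Hence all its terms diverge in $P_{\fib}$.
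\end{example}

\begin{proposition}\label{prop:sep}
No non-empty family of terms with one parameter is recurrent for
$\binunf(P_{\fib})$. Consequently, neither Thm.~3 nor Thm.~5 of
\citet{P25} applies to $P_{\fib}$, whatever the correct set $B$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of the Approach}\label{sec:limits}
%%%%%%%%%%%%%%%%%%%%%%%

Thm.~\ref{thm:main} decides whether \emph{every} instance of a left-hand
side diverges. For the existence of a diverging term the situation is
different.

\begin{theorem}\label{thm:hard}
Suppose that $\Sigma$ contains a binary symbol. Given a simple pattern rule
$r$, the problem whether some term diverges in $\rules(r)$ is
$\Sigma^1_1$-complete. So is the problem whether some ground term does.
Both statements remain true if the left-hand side of $r$ does not depend on
the parameter.
\end{theorem}

Thus no decidable, or even arithmetical, generalisation of special rules
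captures exactly the simple pattern rules that admit an infinite chain.

Nor can one replace $r_{\ge\alpha}$ by $\rules(r)$ in the definition of
$A(r)$. Indeed, let binary rules $(u_i,v_i)$, $0\le i<\alpha$, simulate a
counter machine, let $s$ be a ground initial configuration, and let
$\mathsf{start}$ be a new constant. For
$\sigma=\{x_i\mapsto x_{i+1}\mid i<\alpha\}$, put
\begin{align*}
p&=x_0\star\sigma\star
\big(\{x_i\mapsto u_i\mid i<\alpha\}\cup\{x_\alpha\mapsto\mathsf{start}\}\big),\\
q&=x_0\star\sigma\star
\big(\{x_i\mapsto v_i\mid i<\alpha\}\cup\{x_\alpha\mapsto s\}\big).
\end{align*}
Then $p(n)=\mathsf{start}$ for all $n\ge\alpha$, and this term diverges in
$\rules((p,q))$ exactly when the machine does not halt from $s$.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}\label{sec:rel}
%%%%%%%%%%%%%%%%%%%%%%%

The closest work is that of \citet{P25} and its source \citep{EEG12}.
Complete unification, more initial rules and contexts with variables are
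three of the open points listed by \citet{P25}. They are addressed by
Thm.~\ref{thm:unif} and Prop.~\ref{prop:seed}, with unifiers expressed as
multi-patterns. Another approach to non-looping non-termination uses
\emph{recurrent pairs} \citep{P23,P24}. In the form of \citet{P23}, such a
pair consists of rules $(\f(x,c(y)),\f(c^{n_1}(x),y))$ and
$(\f(x,s),\f(c^{n_2}(t),c^{n_3}(x)))$, where $c$ and $s$ are ground and
$t\in\{x,s\}$. The family $\{\f(c^m(s),c^n(s))\mid m,n\in\N\}$ is recurrent
for them, so our procedure also stops when $\binunf(P)$ contains such a
pair. \citet{EZ15} use recurrent sets described by finite automata.

Thm.~\ref{thm:unif} belongs to the line of work on term schematisations,
where unification algorithms are known for iterated contexts
\citep{CH91,Sal92,Com95} and for primal grammars \citep{HG97}. It overlaps
with these results, and we claim no novelty for the unification of iterated
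contexts. We give a direct proof for arbitrary iterated substitutions, by
running the algorithm of \citet{Rob65} symbolically. We have not compared
the expressive power of multi-patterns with that of primal grammars.
Matching and identity problems for one iterated substitution were decided
by \citet{TGS08}. \citet{Cer23} studies schemata with infinitely many
variables, to which our argument does not apply.

The reduction of subsumption between schematisations to unification and
Presburger arithmetic is due to \citet{HS98}. The easy case of
Thm.~\ref{thm:cover}, for infinite signatures, follows the same idea.
Covering by finitely many terms was studied by \citet{LM87}, from whom
comes the idea of escaping non-linear terms by making subterms different.
\citet{Pel97} solves equational formulas over terms with integer exponents.
Finally, it is classical that unbounded non-determinism takes termination
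beyond the arithmetical hierarchy \citep[see][]{AP86}. The point of
Thm.~\ref{thm:hard} is that one simple pattern rule is enough.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%%%%

For arbitrary families of pattern rules, one can decide whether all the
instances of the left-hand sides diverge. Whether some term diverges is
$\Sigma^1_1$-complete for a single simple rule.

We have neither implemented our algorithms nor determined the complexity of
the problems they solve. The test families used for finite signatures are
very large. A practical tool would probably use the test for infinite
signatures, which is sound over every signature, and would need heuristics
for choosing the family $H$.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Lemma~\ref{lem:trace} (Section~\ref{sec:lp})}

(a) Let $t$ be an instance of $s$, and let $(t,t')$ be an instance of a rule
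$(u,v)$, renamed apart from $s$. The two instantiating substitutions combine
into one $\delta$ with $s\delta=t=u\delta$ and $v\delta=t'$. So $s$ and $u$
have an mgu $\theta$, we have $\seq{s}\Rightarrow_R\seq{v\theta}$, and $t'$
is an instance of $v\theta$. Repeat this along the trace.

(b) We use induction on $N$, the case $N=0$ being trivial. If the step from
$s_N$ to $s_{N+1}$ uses the rule $r$ and the mgu $\theta$, then
$(s_N\theta,s_{N+1})$ is an instance of $r$. Apply $\theta$ to the trace
that ends in $s_N$ and append $s_{N+1}$. \qed

\subsection{Proof of Lemma~\ref{lem:closure} (Section~\ref{sec:multi})}

A change of parameters only affects the exponents. For a case distinction,
write all the given multi-patterns with the same variable $z$ as base term,
using $t=z\{z\mapsto t\}$. Concatenate their lists of substitutions, and
set the exponents of each list to $0$ outside its own case. Unions of
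families are obtained with one more parameter that selects the case.

Let $U(n)=u\tau_1^{d_1(n)}\cdots\tau_l^{d_l(n)}$. Let $Y$ be a finite set
that contains $x$ and all the variables in the data of $T$ and $U$. Let
primes denote copies over a set $Y'$ disjoint from $Y$, and let
$\rho=\{y'\mapsto y\mid y\in Y\}$. The substitution
\[
\{x\mapsto u'\}\,(\tau_1')^{d_1(n)}\cdots(\tau_l')^{d_l(n)}\rho
\]
maps $x$ to $U(n)$ and fixes the other variables of $Y$. Appending it to
$T$ gives $T\{x\mapsto U\}$. Finally, $\f(T_1,\dots,T_m)$ is
$\f(x_1,\dots,x_m)\{x_1\mapsto T_1\}\cdots\{x_m\mapsto T_m\}$ for fresh
$x_i$. \qed

\subsection{Proof of Theorem~\ref{thm:unif} (Section~\ref{sec:unif})}

A pair $(s|_w,s'|_w)$ is \emph{aligned} in $s,s'$ if these terms carry the
same function symbols at all the positions strictly above $w$. It is a
\emph{disagreement} if, in addition, its two terms have different roots.
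Here a variable is its own root. Two terms differ exactly when they have a
disagreement, and each of their unifiers unifies all their disagreements.
We first show that disagreements can be located.

\begin{lemma}\label{lem:dis}
Let $T,T'$ be multi-patterns with $d$ parameters.
\begin{itemize}
\item[(a)] The set of all $n$ such that a given symbol or variable occurs
in $T(n)$ is definable.
\item[(b)] One can split $\{n\mid T(n)\ne T'(n)\}$ into finitely many
definable sets, and compute for each of them multi-patterns $S,S'$ such
that, on this set, $(S(n),S'(n))$ is a disagreement of $T(n),T'(n)$ whose
two roots are known and independent of $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By padding with zero exponents, we may assume that $T$ and $T'$ use the
same list $\sigma_1,\dots,\sigma_k$. For $a\in\N^k$, write
$u[a]=u\sigma_1^{a_1}\cdots\sigma_k^{a_k}$, so that $T(n)=t[e(n)]$ and
$T'(n)=t'[e'(n)]$. Let $Q$ be the finite set of the subterms of $t$, of
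$t'$, and of the terms $x\sigma_i$ with $x$ in the domain of $\sigma_i$.

A \emph{node} is a pair $(u,a)\in Q\times\N^k$, and its value is $u[a]$. It
is \emph{exposed} if $u$ is not a variable or $a=0$. In that case $u[a]$
and $u$ have the same root. Consider the following moves on pairs of nodes.
\begin{itemize}
\item[$\mathrm L_i$:] If the left node is $(x,a)$, where $x$ is a variable
and $i$ is the least index with $a_i>0$, replace $x$ by $x\sigma_i$ and
decrease $a_i$ by one.
\item[$\mathrm R_i$:] The same on the right node.
\item[$\mathrm D$:] Replace
$((\f(u_1,\dots,u_l),a),(\f(v_1,\dots,v_l),a'))$ by $((u_j,a),(v_j,a'))$
for some $j$.
\end{itemize}
The moves $\mathrm L_i$ and $\mathrm R_i$ preserve values, and finitely
many of them expose any node. The move $\mathrm D$ passes to corresponding
arguments of the values. Hence the aligned pairs of $t[a],t'[a']$ are
exactly the values of the pairs of exposed nodes reachable from
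$((t,a),(t',a'))$.

We claim that reachability is definable. Forgetting the vectors leaves a
finite graph on $Q\times Q$ whose edges are labelled by moves. Take a path
from $(t,t')$ in this graph, and let $b_i$ and $b'_i$ count its labels
$\mathrm L_i$ and $\mathrm R_i$. The path can be executed from $a,a'$ if
and only if the indices of its $\mathrm L$-labels form a prefix of the word
$1^{a_1}\cdots k^{a_k}$, and likewise for $\mathrm R$ and $a'$. For
$\mathrm L$, this says that the indices are non-decreasing, that $b\le a$,
and that $b_i>0$ implies $b_j=a_j$ for all $j<i$. The first condition can
be checked by a finite automaton. So, by Parikh's theorem, the vectors
$(b,b')$ of the paths that satisfy it on both sides and end in a given
$(u,v)$ form a definable set. The other conditions are definable, and the
final vectors are $a-b$ and $a'-b'$. This proves the claim.

For (a), take $T'=T$. Then each subterm is aligned with itself, and we ask
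for a reachable pair of exposed nodes with the given root. For (b), take
each $(u,v)\in Q\times Q$ with different roots, and the set of all $n$ for
which some pair $((u,c),(v,c'))$ of exposed nodes is reachable. Make these
sets disjoint. On each of them let $(c(n),c'(n))$ be the lexicographically
least choice, extended by $0$ elsewhere. Put $S(n)=u[c(n)]$ and
$S'(n)=v[c'(n)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
We solve the problem for $n$ in a definable set $C$, given a finite set $Y$
that contains the variables of $T(n)$ and $T'(n)$ for all $n\in C$. We use
induction on the size of $Y$. Initially $C=\N^d$.

Split $C$ according to Lemma~\ref{lem:dis}(b). Where $T(n)=T'(n)$, the
identity is an mgu. On a piece where neither root of the disagreement is a
variable, there is no unifier. On any other non-empty piece we may assume,
by symmetry, that $S(n)$ is a fixed variable $x\in Y$. Then $S'(n)\neq x$.
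Split this piece by Lemma~\ref{lem:dis}(a). Where $x$ occurs in $S'(n)$,
there is no unifier.

On the remaining part, let $\beta_n=\{x\mapsto S'(n)\}$. Each unifier
$\theta$ of $T(n)$ and $T'(n)$ satisfies $\theta=\beta_n\theta$. So these
terms unify if and only if $T(n)\beta_n$ and $T'(n)\beta_n$ do. Moreover,
if $\theta'$ is an mgu of the latter, then $\beta_n\theta'$ is an mgu of
the former. By Lemma~\ref{lem:closure}, $T(n)\beta_n$, $T'(n)\beta_n$ and
$W(n)\beta_n$ are multi-patterns. On this part, the variables of the first
two lie in $Y\setminus\{x\}$, so the induction hypothesis applies. The
results on the finitely many pieces are assembled by a case distinction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover} (Section~\ref{sec:cover})}

We first construct the test terms. Say that $g$ \emph{matches} $t$ if $t$
is an instance of $g$.

\begin{lemma}\label{lem:test}
Let $G$ be a multi-pattern over a finite signature with a constant. One can
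compute a family $F$ of ground terms with the following property. For each
ground term $t$ there is $t'\in F$ such that every value of $G$ that
matches $t'$ also matches $t$. Moreover, $t'$ is obtained from $t$ by
replacing zero or more proper subterms by proper subterms of $t$.
\end{lemma}

\begin{proof}
We define a rank on ground terms, and we replace subterms of $t$ at
positions that no matching value of $G$ can reach.

\medskip\noindent\emph{Step 1: a family of building blocks.}
For $K\in\N$, consider the set of all terms
$u\sigma_1^{a_1}\cdots\sigma_K^{a_K}$ with $a\in\N^K$, where $u$ and the
$\sigma_i$ involve only the variables $x_1,\dots,x_K$, and where $u$ and
all the $x_l\sigma_i$ have size at most $K$. As the signature is finite,
this set is a family. It is closed under subterms, since each subterm is
the value of a node as in Lemma~\ref{lem:dis}. Rename the variables of $G$
to $x_1,x_2,\dots$ We can compute $K$ such that $z=x_K$ is not used by $G$
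and the set, which we call $\cS$, contains
\begin{itemize}
\item[(S1)] the variables $x_1,\dots,x_K$, the terms $\f(x_1,\dots,x_l)$
for all symbols $\f$, and all the values of $G$;
\item[(S2)] each term obtained from a subterm $s$ of a value of $G$ by
putting $z$ in place of a subterm that occurs exactly once in $s$.
\end{itemize}
Only (S2) needs an argument. Write $s=u\tau_1\cdots\tau_N$, where $u$ comes
from the data of $G$ and the word $\tau_1\cdots\tau_N$ is a product of
powers of the $k$ substitutions of $G$, in their order. Let $w$ be the
position to be replaced, and let $l$ be least such that $w$ is a position
of $u\tau_1\cdots\tau_l$. If $l=0$, make the replacement in $u$. Otherwise
$w=w_0w_1$, where $u\tau_1\cdots\tau_{l-1}$ has a variable $x$ at $w_0$ and
$w_1$ is a position of $x\tau_l$. Put $z$ at $w_1$ in $x\tau_l$, in this
one factor. This replaces $s|_w$ at $w$, and it can only replace
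occurrences of that same subterm, so nothing else changes. The new word is
a product of at most $k+2$ powers of substitutions of bounded size.

\medskip\noindent\emph{Step 2: ranks.}
Let $L_0=\emptyset$ and
\[
L_{j+1}=\{s\theta\mid s\in\cS,\ x\theta\in L_j\text{ for all }x\in\Var(s)\}.
\]
These sets increase, are closed under subterms and exhaust the ground
terms. Each is a computable family, by Lemmas~\ref{lem:closure}
and~\ref{lem:dis}(a). Let $\rk(t)$ be the least $j$ with $t\in L_j$. The
rank of a position is that of the subterm there. Put $b=2K+2$. We have:
\begin{itemize}
\item[(R1)] Ranks do not increase downwards, and a term of rank $r\ge2$ has
an argument of rank at least $r-1$. So $t$ has subterms of all ranks from
$1$ to $\rk(t)$.
\item[(R2)] If $s\in\cS$ and $s\theta$ is ground, then the positions of $s$
carry at most $b$ different ranks in $s\theta$.
\end{itemize}
For (R2), let $s'$ be a subterm of $s$ and let $\rho$ be the largest rank
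of an $x\theta$ with $x\in\Var(s')$, or $0$ if there is none. Then
$\rk(s'\theta)\in\{\rho,\rho+1\}$, and $\rho$ takes at most $K+1$ values.

Call a position \emph{$h$-shallow} if at most $h$ different ranks occur on
the path from the root to it, ends included. In any ground term, the
$h$-shallow positions carry at most $N(h)$ ranks, where $N(0)=0$ and
$N(h+1)=b+K\,N(h)$. Indeed, write the term as $s\theta$, with $s\in\cS$ and
all the $x\theta$ of smaller rank. An $(h+1)$-shallow position is either a
position of $s$, or an $h$-shallow position of one of the at most $K$ terms
$x\theta$.

Let $\nu\ge1$ bound the arities, and put
\[
h=2b+3,\qquad J=N(h)+1+(\nu^{b+1}+1)h,\qquad F=L_J.
\]
If $\rk(t)\le J$, take $t'=t$. So assume $\rk(t)>J$. Choose $j$ with
$1\le j\le N(h)+1$ such that no $h$-shallow position of $t$ has rank $j+1$.

\medskip\noindent\emph{Step 3: cuts.}
Call a position of $t$ \emph{heavy} if its rank exceeds $j$, and
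\emph{light} otherwise. The root is heavy. A \emph{fork} is a position with
at least two heavy children. For a heavy position $w$, let $v$ be the root
if there is no fork strictly above $w$, and otherwise the child towards $w$
of the last such fork. We call $v$ a \emph{start}, and the path from $v$ to
$w$ the \emph{segment of $w$}. All the subterms that hang off this path
strictly above $w$ are light.

The segment is \emph{tame} if $t|_v$, with $z$ in place of the subterm at
$w$, has the form $s\theta$, where $s\in\cS$ and $\theta$ fixes $z$ and
maps the other variables of $s$ into $L_j$. A segment with $v=w$ is tame.
By the definition of the sets $L_i$, we have:
\begin{itemize}
\item[(R3)] Putting a ground term of rank $\rho\ge j$ at the end of a tame
segment gives a term of rank at most $\rho+1$ at its start.
\end{itemize}
In particular, a tame segment of $t$ carries at most two ranks.

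A heavy position is \emph{blocked} if there are more than $b$ forks
strictly above it or if its segment is not tame. The \emph{skeleton}
consists of the heavy positions that have no blocked position strictly
above them. The \emph{cuts} are the blocked positions of the skeleton. The
root is not a cut.

The path from the root to an unblocked skeleton position consists of at
most $b+1$ tame segments, joined by single edges. Hence every skeleton
position is $h$-shallow. By the choice of $j$, its rank is at least $j+2$,
so it has a heavy child by (R1). Therefore the leaves of the skeleton are
exactly the cuts. At most $b+1$ forks lie strictly above a cut, so the
number $M$ of cuts is at most $\nu^{b+1}$.

Number the cuts from $1$ to $M$ and let $\rho_i=j+ih$. As
$\rho_i\le J<\rk(t)$, by (R1) there is a proper subterm of $t$ of rank
$\rho_i$. Let $t'$ be obtained from $t$ by putting such a subterm at the
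$i$-th cut, for each $i$. The words heavy, light and skeleton continue to
refer to $t$. At a light position that is not below a cut, $t$ and $t'$
have the same subterm.

\medskip\noindent\emph{Step 4: ranks in $t'$.}
For a skeleton position $v$, let $i(v)$ be the largest number of a cut at
or below $v$. We claim that
\begin{equation}\label{eq:ranks}
\rho_{i(v)}\le\rk(t'|_v)\le\rho_{i(v)}+2b+2.
\end{equation}
The lower bound follows from (R1). For the upper bound it suffices to
consider starts, since a skeleton position has the same cuts at or below it
as the start of its segment. For a start $v$ in the skeleton with $f$ forks
strictly above it, we show $\rk(t'|_v)\le\rho_{i(v)}+2(b+1-f)$ by downward
induction on $f$. If $f=b+1$, then $v$ is a cut. Otherwise, follow the
unique heavy children from $v$ to the first position $w$ that is a fork or
the parent of a cut. As $w$ is not blocked, its segment is tame. Each child
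of $w$ is light, or a cut, or a start with $f+1$ forks above it. So
$\rk(t'|_w)\le\rho_{i(v)}+2(b-f)+1$, and (R3) completes the induction.

By~\eqref{eq:ranks} at the root, $t'\in F$. Moreover, in $t'$ all skeleton
positions have rank above $j$, and two incomparable skeleton positions have
different ranks. Indeed, their numbers $i(v)$ differ, and $h>2b+2$.

\medskip\noindent\emph{Step 5: matching.}
Let $g$ be a value of $G$ with $g\eta=t'$. We show that no cut $w$ is a
position of $g$. Suppose the contrary. There are two cases.
\begin{itemize}
\item There are $b+1$ forks strictly above $w$. Each has a heavy child off
the path to $w$. These children are positions of $g$ and pairwise
incomparable skeleton positions. They carry $b+1$ different ranks in
$g\eta$, which contradicts (R2).
\item The segment of $w$, with start $v$, is not tame. In $t'$, the
subterms that hang off it have rank at most $j$, while the rank at $w$
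exceeds $j$. So $g|_w$ does not occur in the corresponding subterms of $g$,
and hence it occurs exactly once in $g|_v$. By (S2), replacing it by $z$
gives some $s\in\cS$. The other variables of $s$ occur off the segment, so
$\eta$ maps them into $L_j$. As $t$ and $t'$ agree along and off the
segment, it is tame, a contradiction.
\end{itemize}
So no position of $g$ is at or below a cut, and $t$ carries the same
symbols as $t'$ at all the positions of $g$. Suppose that a variable occurs
in $g$ at two different positions $v$ and $v'$. Then $t'|_v=t'|_{v'}$. By
Step~4, neither position is in the skeleton. So both are light, and
$t|_v=t|_{v'}$. Therefore $g$ matches $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Rename $G$ apart from $T$. Let $y_1,\dots,y_l$, with $l\ge1$, include all
the variables of the values of $T$. A term matches a ground term exactly
when it unifies with it. So, by Lemma~\ref{lem:closure} and
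Thm.~\ref{thm:unif}, it suffices to compute a family $F'$ of ground terms
such that, for all $n$, one only has to test the instances $T(n)\theta$
with $y_1\theta,\dots,y_l\theta\in F'$. The required formula then
quantifies universally over the parameters of $l$ copies of $F'$, and
existentially over $m$.

Suppose that $\Sigma$ is infinite. Choose distinct symbols
$\f_1,\dots,\f_l$ that occur in neither $T$ nor $G$, and let
$y_i\kappa=\f_i(\zero,\dots,\zero)$. If $G(m)$ matches $T(n)\kappa$, replace
each outermost subterm whose root is some $\f_i$ by $y_i$. This shows that
$G(m)$ matches $T(n)$, and hence all its instances. So
$F'=\{y_1\kappa,\dots,y_l\kappa\}$ is suitable.

Suppose that $\Sigma$ is finite. Let $W=\mathsf{tup}(y_1,\dots,y_l)$ for a
new symbol $\mathsf{tup}$. By Thm.~\ref{thm:unif}, compute a multi-pattern
$G'$ with $G'(n,m)=W\theta_{n,m}$ whenever $T(n)$ and $G(m)$ unify, where
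$\theta_{n,m}$ is an mgu. Let $\theta$ map the $y_i$ to ground
$\Sigma$-terms. By the definition of an mgu, $G(m)$ matches $T(n)\theta$ if
and only if $T(n)$ and $G(m)$ unify and $G'(n,m)$ matches $W\theta$.

Apply Lemma~\ref{lem:test} to $G'$ over $\Sigma\cup\{\mathsf{tup}\}$. The
resulting family $F=L_J$ is closed under subterms. Let $F'$ consist of its
terms in which $\mathsf{tup}$ does not occur; this is a family by
Lemma~\ref{lem:dis}(a). For $t=W\theta$, the term $t'$ of
Lemma~\ref{lem:test} has the form $W\theta'$ with all $y_i\theta'\in F'$.
Every $G(m)$ that matches $T(n)\theta'$ then matches $T(n)\theta$. So $F'$
is suitable.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:seed} and
Theorem~\ref{thm:unfold} (Section~\ref{sec:unfold})}

Both proofs use the following closure property of valid rules.

\begin{lemma}\label{lem:valid}
Let $(u,\seq{v_1,\dots,v_m})\in P$ and $1\le i\le m$. Let $\gamma$ be a
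substitution and $w$ be a term, or $\emp$ if $i=m$. Suppose that
$(v_l\gamma,\emp)$ is valid for all $l<i$, and that $(v_i\gamma,w)$ is
valid or $w=v_i\gamma$. Then $(u\gamma,w)$ is valid.
\end{lemma}

\begin{proof}
The $i$ premises are instances of rules
$(u_1,\emp),\dots,(u_{i-1},\emp),(u_i,v)$ of $\binunf(P)\cup\id$. For $\id$
we use that $v_i$ is not a variable. Rename these rules apart from each
other and from the rule of $P$. The instantiating substitutions and
$\gamma$ combine into a unifier $\delta$ of $\seq{u_1,\dots,u_i}$ and
$\seq{v_1,\dots,v_i}$, with $u\delta=u\gamma$ and $v\delta=w$. For an mgu
$\theta$, the rule $(u\theta,v\theta)$ is in
$\TP(\binunf(P))=\binunf(P)$, and $(u\gamma,w)$ is an instance of it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
We use induction on $n$ and apply Lemma~\ref{lem:valid} to the rule
$(v\sigma,v)$. With $\gamma=\sigma^n$ and $w=v$ we obtain
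$(v\sigma^{n+1},v)$. With $\gamma=\sigma^n\mu$ and $w=\emp$ we obtain
$(v\sigma^{n+1}\mu,\emp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unfold}]
(a) Validity follows by induction on $j$ from Lemma~\ref{lem:valid}, with
$\gamma=\theta$ and $w=v\theta$. Suppose that a family represents $R_j$.
Add to it one rule of $\id$ for each symbol of $P$. The other identity
rules are variants of these or unify with no $v_i$. For each rule of $P$
and each $i$, take $i$ copies of the family, with separate parameters. As
only finitely many variables are involved, the copies can be renamed apart
once and for all. Use the rules with right-hand side $\emp$ in the first
$i-1$ copies, and treat each permitted kind of rule in the last copy
separately. Thm.~\ref{thm:unif} yields the parameters for which unification
succeeds, and the resulting rules. As mgu's are unique up to renaming,
these represent all the results of the step. The union of these finitely
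many families with the facts of $P$ and the family for $R_j$ represents
$R_{j+1}$.

(b) We use induction on the construction of $\patunf(P,B)$
\citep[Def.~10]{P25}. It starts from $B$ and has two operations. One passes
to a pattern rule that describes a subset of the variants of the rules
described by a given one. This preserves inclusion in $R_j$. The other
takes a rule $(u,\seq{v_1,\dots,v_m})$ of $P$ and $i$ pattern premises,
subject to the same side conditions as in $\TP$. Their left-hand sides are
$p_1,\dots,p_i$, and the last right-hand side is
$v\star\sigma_i\star\mu_i$. It requires that $\sigma^n\mu$ be an mgu of
$\seq{p_1(n),\dots,p_i(n)}$ and $\seq{v_1,\dots,v_i}$ for all $n$, and that
$\sigma$ commute with $\sigma_i$ and $\mu_i$. The $n$-th rule of the result
is
\[
\big(u\sigma^n\mu,\ v(\sigma_i\sigma)^n\mu_i\mu\big)
=\big(u\sigma^n\mu,\ (v\sigma_i^n\mu_i)\sigma^n\mu\big).
\]
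It lies in $\TP(R_j)$ if the premises describe subsets of $R_j\cup\id$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:threshold} (Section~\ref{sec:crit})}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) An instance $s$ of a term of $H$ has a ground instance, which starts an
infinite trace of $R$ by recurrence. So $s$ diverges in $R$ by
Lemma~\ref{lem:trace}(a). If $R$ is valid for $P$, this trace is also a
trace of $\binunf(P)$. Then $s$ diverges in $\binunf(P)$, and hence in $P$
by Thm.~\ref{thm:ct}.

(b) One direction is (a). For the other, let $s$ be a ground instance of a
left-hand side. As $s$ diverges in $R$, Lemma~\ref{lem:trace}(b) gives a
trace $s,s',s''$, which we can instantiate to a ground one. Then $(s,s')$
is an instance of a rule of $R$, and $s'$ is a ground instance of a
left-hand side.

(c) Rules with right-hand side $\emp$ play no role in recurrence. So let
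$R=\{(U(m),V(m))\mid m\in D_\lambda\}$ and
$H=\{T(n)\mid n\in E_\lambda\}$, with $T$ renamed apart from $U$ and $V$.
By Thm.~\ref{thm:unif}, the set
\[
C_\lambda=\{(m,n')\in D_\lambda\times E_\lambda\mid
V(m)\text{ and }T(n')\text{ unify}\}
\]
is definable, uniformly in $\lambda$. We can also compute a multi-pattern
$G$ with $G(m,n')=U(m)\theta_{m,n'}$ whenever these two terms unify, where
$\theta_{m,n'}$ is an mgu.

A ground term $s$ has a successor $s'$ as in the definition of recurrence
if and only if it is an instance of $G(m,n')$ for some
$(m,n')\in C_\lambda$. Indeed, given $s'$, the substitutions that
instantiate the rule and $T(n')$ combine into a unifier, which factors
through $\theta_{m,n'}$. Conversely, if $s=U(m)\theta_{m,n'}\eta$, we may
choose $\eta$ so that $s'=V(m)\theta_{m,n'}\eta$ is ground, and $s'$ is an
instance of $T(n')$.

Thus recurrence says that, for all $n\in E_\lambda$, each ground instance
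of $T(n)$ is an instance of some $G(m,n')$ with $(m,n')\in C_\lambda$.
Apply Thm.~\ref{thm:cover}, with $\lambda$ as dummy parameters of $T$, and
quantify over $n$. This gives a Presburger formula in $\lambda$, or a
sentence if there is no $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Thm.~\ref{thm:main}(b), $\alpha\in A(r)$ if and only if
$\{p(n)\mid n\ge\alpha\}$ is recurrent for $r_{\ge\alpha}$. By (c), with
$\lambda=\alpha$, the set $A(r)$ is definable, and hence effectively
ultimately periodic. Divergence in $P$ follows from (a). Finally,
assume~\eqref{eq:payet}. A ground instance of $p(n)$, $n\ge\alpha$, can be
written as $p(n)\theta$ with $q(n)\theta$ ground. Then $q(n)\theta$ is an
instance of some $p(n')$ with $n'\ge\alpha$, so recurrence holds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep} (Section~\ref{sec:crit})}

Call \emph{step} a pair $(\fib(t,\s^n(\zero)),\fib(\s^n(\zero),\s^{n+1}(t)))$,
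where $t$ is any ground term. Each ground instance $(s,s')$ of a rule of
$\binunf(P_{\fib})$ has the following properties.
\begin{itemize}
\item If $s'=\emp$, then $s$ has the form $\add(t,\s^n(\zero),\s^n(t))$.
\item If $s'\neq\emp$ and the root of $s$ is not $\fib$, then $s$ and $s'$
have root $\add$ and $s'$ is smaller than $s$.
\item If $s$ and $s'$ have root $\fib$, then one or more steps lead from
$s$ to $s'$.
\end{itemize}
This follows by induction on the construction of $\binunf(P_{\fib})$. The
two rules for $\add$ preserve the first two properties. Unfolding the rule
for $\fib$ with $i=1$ gives a right-hand side with root $\add$. With $i=2$,
the first property shows that the head and the recursive call form a step,
and that the last premise does not end in $\emp$. The third property is
then inherited from that premise, or is immediate if it belongs to $\id$.

Suppose that $H=\{T(n)\mid n\in D\}$, with $\emptyset\neq D\subseteq\N$, is
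recurrent. Each ground instance $s_0$ of a term of $H$ starts an infinite
trace $s_0,s_1,\dots$ of such instances. By the second property, all the
$s_i$ have root $\fib$. By the third, two consecutive steps are possible
from $s_0$, so both its arguments are numerals. This holds for all ground
instances, including those that replace variables by
$\add(\zero,\zero,\zero)$. Hence the terms of $H$ are ground, and each
$s_i=\fib(\s^{a_i}(\zero),\s^{b_i}(\zero))$ belongs to $H$.

By Lemma~\ref{lem:dis}(b), the partial function that maps $n$ to $(a,b)$
when $T(n)=\fib(\s^a(\zero),\s^b(\zero))$ is definable. So infinitely many
of the points $(a_i,b_i)$ lie on one line with a rational direction
(Sect.~\ref{sec:pres}). These points form a subsequence of an orbit of
$(a,b)\mapsto(b,a+b+1)$, along which $(a+1,b+1)$ obeys the Fibonacci
recurrence. So $a_i$ tends to infinity and $b_i/a_i$ tends to
$(1+\sqrt5)/2$, which is irrational. This is a contradiction.

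If one of Payet's theorems applied to a rule $(p,q)$, then
$\{p(n)\mid n\ge\alpha\}$ would be recurrent for $\binunf(P_{\fib})$, by
correctness and~\eqref{eq:payet}. \qed

\subsection{Proof of Theorem~\ref{thm:hard} (Section~\ref{sec:limits})}

We encode a computation in the sequence of parameters used by a chain. A
\emph{window formula} $\Phi(n_0,\dots,n_\ell)$ is a Boolean combination of
linear inequalities with integer coefficients. A \emph{run} of $\Phi$ is an
infinite sequence of natural numbers with $\Phi(n_t,\dots,n_{t+\ell})$ for
all $t\in\N$.

\begin{lemma}\label{lem:window}
The existence of a run of a given window formula is $\Sigma^1_1$-hard.
\end{lemma}

\begin{proof}
The existence of an infinite branch in a recursive tree is
$\Sigma^1_1$-hard \citep[Ch.~16]{Rog67}. Hence so is the existence of an
infinite path $a_0\to a_1\to\cdots$ in a recursively enumerable relation
$\to$ on $\N$. From an index of $\to$, compute a deterministic counter
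machine that halts from the counter values $(a,a',0,\dots,0)$ if and only
if $a\to a'$ \citep{Min67}.

A \emph{state} is a vector in $\N^k$ that consists of a stored number, a
clock, an instruction label and the counters. There are two kinds of
transitions. If the label is not the halting one and the clock is positive,
execute the instruction, decrease the clock and keep the stored number. If
the label is the halting one and $a$ is stored, choose any $a'$ and any
clock value, store $a'$, and restart the machine on $(a,a',0,\dots,0)$. The
transition relation $\Delta$ is a Boolean combination of linear
inequalities.

Because of the clock, an infinite $\Delta$-path from any state has
infinitely many restarts. Each restart on $(a,a')$ is followed by another
one, so $a\to a'$. This gives an infinite $\to$-path. Conversely, an
infinite $\to$-path gives an infinite $\Delta$-path if the clocks are
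chosen large enough.

Let $\ell=2k+1$, and let $\Phi$ state that
\begin{itemize}
\item one of $n_0,\dots,n_k$ is $0$;
\item if $n_0=0$, then $n_{k+1}=0$, all the other arguments are positive,
and $\Delta$ relates $(n_1-1,\dots,n_k-1)$ to
$(n_{k+2}-1,\dots,n_{2k+1}-1)$.
\end{itemize}
From its first $0$ on, a run lists the states of an infinite $\Delta$-path,
with all entries increased by one and with $0$ as a separator. Conversely,
each such list is a run.
\end{proof}

Let $\g$ be a binary symbol and $c=\g(\square,\square)$. The two holes of
$c$ allow us to express disjunctions by equations.

\begin{lemma}\label{lem:gadget}
From a window formula $\Phi$ one can compute a finite list $Z$ of variables
and finite systems $E_0(n),\dots,E_\ell(n)$ of equations of the form
$y\doteq c^{an}(t)$, where $y\in Z$, $a\in\N$ and $t$ is a term over $Z$,
with the following property. The system
$E_0(n_0)\cup\dots\cup E_\ell(n_\ell)$ has a ground unifier if
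$\Phi(n_0,\dots,n_\ell)$ holds, and it has no unifier otherwise.
\end{lemma}

\begin{proof}
Write $\Phi$ as a conjunction of clauses
$I_1\le I'_1\lor\dots\lor I_m\le I'_m$, where the $I_j$ and $I'_j$ are
affine forms with coefficients in $\N$. For each clause, take new variables
$u_0,\dots,u_m,z_1,\dots,z_m$ and the equations
\[
u_m\doteq c(u_0),\qquad
c^{I_j}(z_j)\doteq c^{I'_j}(\g(u_{j-1},u_j))\quad(1\le j\le m).
\]
If $I_j>I'_j$, cancelling $c^{I'_j}$ shows that a unifier identifies
$u_{j-1}$ and $u_j$. So, if the clause is false, a unifier would identify
$u_0$ and $c(u_0)$, which is impossible.

Suppose that $I_i\le I'_i$, and let $N$ bound all the $I_j$. Map $u_j$ to
$c^N(\zero)$ for $j<i$, and to $c^{N+1}(\zero)$ for $j\ge i$. For
$j\neq i$, the term $\g(u_{j-1},u_j)$ becomes $c^{N_j}(\zero)$ with
$N_j>N$, and we map $z_j$ to $c^{N_j+I'_j-I_j}(\zero)$. We map $z_i$ to the
value of $c^{I'_i-I_i}(\g(u_{i-1},u_i))$. This is a ground unifier.

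It remains to separate the parameters. For each side $c^I(t)$ with
$I=a_0n_0+\dots+a_\ell n_\ell+b$, take new variables $y_0,\dots,y_\ell$.
Put $y_0\doteq c^{a_0n}(c^b(t))$ in $E_0(n)$, put
$y_i\doteq c^{a_in}(y_{i-1})$ in $E_i(n)$ for $i\ge1$, and replace the side
by $y_\ell$. The original equations are now free of parameters and have a
variable on the left. Put them in $E_0(n)$, with $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Both problems ask for an infinite path in a recursively enumerable
relation, so they are in $\Sigma^1_1$. For hardness, take $\Phi$ from
Lemma~\ref{lem:window} and the systems of Lemma~\ref{lem:gadget}.

Write $[t_1,\dots,t_m]$ for $\g(t_1,\g(\dots,\g(t_m,\zero)\dots))$. Let
$Z^0,\dots,Z^\ell$ be disjoint copies of $Z$ and let $x$ be a further
variable. List the equations of $E_0(n),\dots,E_\ell(n)$, with $E_i(n)$
written in the variables $Z^i$. Let $X$ and $Y(n)$ be the bracketed lists
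of their left-hand and right-hand sides. Define $r=(p,q)$ by
\[
p(n)=[Z^1,\dots,Z^\ell,x,x],\qquad
q(n)=[Z^0,\dots,Z^{\ell-1},X,Y(n)].
\]
The left-hand side does not depend on $n$, and we write it as $p$. The rule
is simple. Indeed, represent each right-hand side $c^{an}(t)$ by a new
variable $x'$ with $x'\sigma=c^a(x')$ and $x'\mu=t$, and let $\sigma$ and
$\mu$ fix all the other variables.

For any substitutions $\delta$ and $\delta'$, the equality
$q(n)\delta=p\delta'$ is equivalent to
\begin{equation}\label{eq:shift}
Z^i\delta=Z^{i+1}\delta'\quad(0\le i<\ell)
\qquad\text{and}\qquad X\delta=Y(n)\delta=x\delta'.
\end{equation}
Moreover, $X\delta=Y(n)\delta$ says that, for each $i$, the tuple
$Z^i\delta$ solves $E_i(n)$.

Suppose that some term diverges in $\rules(r)$, using the parameters
$n_0,n_1,\dots$ Fix $t\in\N$. Applied to a long enough prefix of the chain,
Lemma~\ref{lem:trace}(b) gives substitutions with
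$q(n_j)\delta_j=p\delta_{j+1}$ for all $j\le t+\ell$. By~\eqref{eq:shift},
the tuple $Z^0\delta_t=Z^i\delta_{t+i}$ solves $E_i(n_{t+i})$ for all
$0\le i\le\ell$. So $\Phi(n_t,\dots,n_{t+\ell})$ holds by
Lemma~\ref{lem:gadget}. As $t$ is arbitrary, $\Phi$ has a run.

Conversely, let $n_0,n_1,\dots$ be a run. For each $t$, let $\zeta_t$ be a
ground tuple that solves $E_0(n_t)\cup\dots\cup E_\ell(n_{t+\ell})$. For
$t\ge\ell$, define $\delta_t$ by $Z^i\delta_t=\zeta_{t-i}$, with
$x\delta_\ell=\zero$ and $x\delta_{t+1}=X\delta_t$. As $\zeta_{t-i}$ solves
$E_i(n_t)$, condition~\eqref{eq:shift} holds for $n_t$, $\delta_t$ and
$\delta_{t+1}$. So $p\delta_\ell,p\delta_{\ell+1},\dots$ is an infinite
ground trace. By Lemma~\ref{lem:trace}(a), the ground term $p\delta_\ell$
diverges in $\rules(r)$.

Hence, for this rule, both problems are equivalent to the existence of a
run of $\Phi$.
\end{proof}

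\end{document}
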